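# A short proof of Ornstein–Zernike asymptotics for finite connections in the highly supercritical random-cluster model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campanino and Gianfelice proved Ornstein–Zernike asymptotics, in every direction, for finite connections in the random-cluster model on $\mathbb Z^d$ with $d\ge3$, $q\ge1$ and $p$ close to $1$. We give a short proof of their theorem, including analyticity of the prefactor and positive curvature of the equi-decay surface. We slice the lattice by the hyperplanes $x_1+\dots+x_d=j$. An elementary isoperimetric inequality in a single slice gives one exact renewal equation, with a mass gap, that serves a whole closed orthant of directions. The proof needs no coarse-graining, cone points, correlation inequalities or transfer operators.

## 1. Introduction

Fix $d\ge3$, $q>0$ and $p\in(0,1)$, and put $b=\log\frac p{1-p}$. For a finite set $F$ of edges, let $\mathbb Z^d\setminus F$ be the lattice with these edges deleted, and let $k(F)$ be its number of finite components. Under the wired measure $\phi_N$, all edges not contained in $[-N,N]^d$ are open, and the set $F$ of closed edges has probability proportional to $e^{-b|F|}q^{k(F)}$.

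Let $\phi$ be any weak limit point of $(\phi_N)$. For $q\ge1$ and $p$ close to $1$ there is only one random-cluster measure on $\mathbb Z^d$ [10, Theorem 5.33], so $\phi$ is that measure. Put
$$G(x)=\phi(0\text{ and }x\text{ lie in the same finite open component}).$$
This function is invariant under sign changes of the coordinates. We write $|x|$ and $|x|_1$ for the Euclidean and $\ell^1$ norms.

**Theorem.** *Let $d\ge3$ and $q>0$. There is $p_0(q,d)<1$ such that, for every $p\in(p_0,1)$, there are a norm $\tau$ on $\mathbb R^d$ and a positive real-analytic function $\Phi$ on $\mathbb S^{d-1}$ with*
$$G(x)=\frac{\Phi(x/|x|)}{(2\pi|x|)^{(d-1)/2}}\,e^{-\tau(x)}\,(1+o(1))$$
*uniformly as $|x|\to\infty$. The surface $\{\tau=1\}$ is real-analytic and strictly convex, and its Gaussian curvature is uniformly positive.*

### Previous results

For $q\ge1$, this is Theorems 1 and 2 of Campanino and Gianfelice [4]. The case $q=1$ was treated earlier, along the axes in [2] and in all directions in [3]. For $q=1$ it was recently extended to all $p>p_c$ by Aoun and Khettabi [1] and, with analyticity, by Fribergh and Hammond [9]. Those arguments are much longer and do not cover $q\neq1$. In dimension two the power of $|x|$ is different [6].

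To my knowledge, the proof in [4], reviewed in [5], is the only one known for $q>1$. It uses:

1. a conditional correlation inequality, to construct $\tau$;
2. an auxiliary minimal-surface norm and its polar body, from [3];
3. a direction-dependent coarse-graining and a finite-energy argument, to produce cone points;
4. the Kotecký–Preiss theorem, to control the interaction between irreducible pieces;
5. the spectral and local limit theory of Ruelle operators on countable alphabets [7, 8].

In the subcritical model, Ott and Velenik [16] replace step 5 by a further coupling with a random walk.

### What is new

The contribution is the proof. Of the five ingredients above, it keeps only the Kotecký–Preiss theorem. The new idea is to use one fixed family of diagonal slices. Every slice crossed by a finite component contains at least $2(d-1)$ of its boundary edges, and equality forces the component to be a single edge there (Lemma 1). Weights factorise exactly between two such slices (Lemma 3), and the mass gap follows by counting edges (Lemma 4). Monotonicity is never used, which is why wired limits with $0<q<1$ are also covered.

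The other devices are known. A polymer expansion for all $q>0$ appears in [17]. Lemma 2 is a cycle-space argument in the spirit of Timár [18]. Making cluster weights nonnegative by changing the weight per edge, and then expanding, is borrowed from work on planar Ising contours; see [12]. Section 5 is classical renewal asymptotics [15], derived by the continuous-time Fourier method of [11, 14]. We prove all these steps in full.

## 2. Isoperimetry in a diagonal layer

Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors and let $h(x)=x_1+\dots+x_d$. *Level $j$* is the vertex set $H_j=\{h=j\}$. The *layer* $L_j$ is the set of edges between $H_j$ and $H_{j+1}$. Every edge lies in exactly one layer. Put
$$m=2(d-1).$$
The *collar* of an edge $e\in L_j$ is the set of the $m$ other edges of $L_j$ that share an endpoint with $e$. For a vertex set $A$, let $\partial A$ be its edge boundary.

Each coordinate plane $v+\mathbb Z\mathbf e_i+\mathbb Z\mathbf e_l$, with $i\ne l$, meets $H_j\cup H_{j+1}$ in a doubly infinite path. We call these paths *zigzags*.

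**Lemma 1.** *Let $e\in L_j$.*

*(a) Every vertex of $H_j\cup H_{j+1}$ that is not an endpoint of $e$ lies on a zigzag avoiding both endpoints of $e$.*

*(b) If a finite set $A$ contains both endpoints of $e$, then $|\partial A\cap L_j|\ge m$. If equality holds, then $A$ has no other vertex in $H_j\cup H_{j+1}$, and so $\partial A\cap L_j$ is the collar of $e$.*

*Proof.* (a) Say $e=\{u,u+\mathbf e_1\}$. Any other vertex $v\in H_j\cup H_{j+1}$ has $v_l\ne u_l$ for some $l\ne1$. Since $d\ge3$, we can choose $i\notin\{1,l\}$. The plane $v+\mathbb Z\mathbf e_1+\mathbb Z\mathbf e_i$ avoids both endpoints of $e$.

(b) Each vertex of $H_j\cup H_{j+1}$ lies on $\binom d2$ zigzags, and each edge of $L_j$ lies on $d-1$. So the endpoints of $e$ meet $2\binom d2-(d-1)=(d-1)^2$ zigzags. Every zigzag meeting $A$ contains at least two edges of $\partial A$. Hence
$$(d-1)\,|\partial A\cap L_j|\ge2(d-1)^2.$$
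By (a), a third vertex of $A$ in $H_j\cup H_{j+1}$ contributes a further zigzag and makes the inequality strict. ∎

Suppose that $A$ is finite, connected, and contains $u$ and $v$. Then (b) applies to every layer $L_j$ with $h(u)\le j<h(v)$, so $|\partial A|\ge m\,h(v-u)$. Reflecting coordinates gives
$$|\partial A|\ge m\,|v-u|_1.\tag{1}$$

## 3. An expansion with nonnegative weights

### Polymers

Two edges *touch* if they lie in the same or consecutive layers and have endpoints at distance at most $1$. The sides of a unit square touch one another. So do the edges of a collar, and so do the edges at a vertex. The relation has bounded degree and is invariant under translations and permutations of coordinates.

A *polymer* is a finite nonempty edge set $\gamma$ that is connected under touching. Its weight is
$$w(\gamma)=e^{-b|\gamma|}q^{k(\gamma)}.$$
A finite edge set $F$ *encloses* $u$ if $u$ lies in a finite component of $\mathbb Z^d\setminus F$. It *links* $u$ and $v$ if they lie in the same finite component, and *separates* them if they lie in different components. There is exactly one infinite component. Hence $F$ encloses at least one of $u,v$ if and only if it links or separates them.

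**Lemma 2.** *Let $\gamma_1,\dots,\gamma_r$ be the maximal polymers contained in a finite edge set $F$. Then $k(F)=\sum_ik(\gamma_i)$. Moreover, $F$ encloses a given vertex, or separates two given vertices, if and only if some $\gamma_i$ does.*

*Proof.* Let $\mathcal S(F)$ be the space of finitely supported functions $\mathbb Z^d\to\mathbb R$ whose gradient vanishes off $F$. The indicators of the finite components form a basis, so $k(F)=\dim\mathcal S(F)$. The set $F$ encloses $u$ exactly when $f(u)\ne0$ for some $f\in\mathcal S(F)$. It separates $u,v$ exactly when $f(u)\neq f(v)$ for some such $f$. It therefore suffices to show that $\mathcal S(F)=\bigoplus_i\mathcal S(\gamma_i)$.

The sum is direct because the $\gamma_i$ are disjoint. Let $f\in\mathcal S(F)$. A unit square has sides in at most one $\gamma_i$, so $\mathbf 1_{\gamma_i}\nabla f$ has zero circulation around every unit square. It is thus the gradient of a function $f_i$. This function is constant outside a box, and we take the constant to be $0$. Then $f_i\in\mathcal S(\gamma_i)$ and $f=\sum_if_i$. ∎

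A *cell* is an edge or a vertex. Write $\gamma\nsim s$ if $\gamma$ touches the edge $s$ or encloses the vertex $s$. By (1), a polymer with $n$ edges that encloses $v$ contains one of the first $n$ edges of the ray from $v$ in direction $\mathbf e_1$. Also $0\le k(\gamma)\le|\gamma|$. The usual exponential bound on the number of connected sets in a graph of bounded degree therefore gives $c_0=c_0(q,d)\ge1$ such that
$$\sum_{\gamma\nsim s,\ |\gamma|=n}q^{k(\gamma)}\le c_0^{\,n}\qquad\text{for every cell }s\text{ and every }n\ge1.\tag{2}$$
Our only assumption on $p$, which defines $p_0$, is
$$c_0\,e^{3-\kappa b}<1,\qquad\text{where }\kappa=\frac1{12m+2}.\tag{3}$$
By (1)–(3),
$$\sigma(x):=\sum_{\gamma\text{ links }0,x}w(\gamma)\le\sum_{n\ge m|x|_1}(c_0e^{-b})^n\le2e^{-m(3+b/2)|x|_1}.\tag{4}$$

### The cluster expansion

Let $\mathcal P$ be a countable set with weights $w\ge0$ and a symmetric reflexive relation $\nsim$. For finite $\mathcal Q\subset\mathcal P$, let $Z(\mathcal Q)$ be the sum of $\prod w(\gamma)$ over the subsets of $\mathcal Q$ in which no two distinct elements are related. For finite $C\subset\mathcal P$ put
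$$\psi(C)=\sum_{C'\subset C}(-1)^{|C\setminus C'|}\log Z(C'),\qquad\text{so that}\qquad\log Z(\mathcal Q)=\sum_{C\subset\mathcal Q}\psi(C).$$
Then $\psi(C)=0$ unless $C$ is nonempty, is connected under $\nsim$, and has no element of weight zero. Applied to sets, $\nsim$ means that some pair of members is related.

**Kotecký–Preiss theorem** [13]. *Suppose that $f,g:\mathcal P\to[0,\infty)$ satisfy $\sum_{\gamma'\nsim\gamma}w(\gamma')e^{f(\gamma')+g(\gamma')}\le f(\gamma)$ for all $\gamma$. Then, for all $\gamma$,*
$$\sum_{C\nsim\gamma}|\psi(C)|\,e^{\sum_{\gamma'\in C}g(\gamma')}\le f(\gamma).$$

We let $\mathcal P$ consist of the polymers and the vertices, giving each vertex weight $0$ and size $1$. Two polymers are related if they touch. A vertex is related to itself and to the polymers enclosing it. Take
$$f(\gamma)=|\gamma|,\qquad g(\gamma)=\alpha|\gamma|,\qquad\alpha=(1-\kappa)(b+1).$$
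By (2) and (3), every cell $s$ satisfies
$$\sum_{\gamma\nsim s}w(\gamma)e^{(1+\alpha)|\gamma|}\le\sum_{n\ge1}(c_0e^{2-\kappa b})^n<1.$$
This is the hypothesis for a vertex. Summing over the edges of a polymer gives the hypothesis for that polymer.

From now on, a *cluster* is a finite nonempty $\nsim$-connected set $C$ of polymers, and $\|C\|=\sum_{\gamma\in C}|\gamma|$. Applied to vertices and one-edge polymers, the theorem gives
$$\sum_{C\nsim s}|\psi(C)|\,e^{\alpha\|C\|}\le1\qquad\text{for every cell }s.\tag{5}$$

Let $x\ne0$, and write $\Gamma$ for the set of cells $\gamma\cup\{0,x\}$. We claim that $G(x)\le\sigma(x)$ and
$$G(x)=E(x)+\sum_{\gamma\text{ links }0,x}w(\gamma)\exp\Big(-\sum_{C\nsim\Gamma}\psi(C)\Big),\qquad0\le E(x)\le\sigma(x)^2.\tag{6}$$

To prove this, work first under $\phi_N$, and call the maximal polymers of the closed set *present*. By Lemma 2, they form a family of pairwise non-touching polymers in the box, chosen with probability proportional to the product of their weights. In particular, given distinct polymers are all present with probability at most the product of their weights.

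Again by Lemma 2, the event defining $G(x)$ occurs exactly when some present polymer links $0,x$ and none separates them. So its probability is at most $\sigma(x)$. The part of this event on which two present polymers link $0,x$ has probability at most $\sigma(x)^2$. The rest is the disjoint union, over $\gamma$ linking $0,x$, of the events
$$\{\gamma\text{ is present, and no other present polymer encloses }0\text{ or }x\}.$$
Let $\mathcal P_N$ be the set of polymers in the box. For $\gamma\in\mathcal P_N$, this last event has probability
$$w(\gamma)\,\frac{Z(\mathcal P_N\setminus\{\gamma':\gamma'\nsim\Gamma\})}{Z(\mathcal P_N)}=w(\gamma)\exp\Big(-\sum_{C\subset\mathcal P_N,\ C\nsim\Gamma}\psi(C)\Big)\le w(\gamma).$$
By (4), (5) and dominated convergence, the sum of these probabilities tends to the sum in (6).

Finally, the $\phi_N$-probability that the open component of $0$ is finite but leaves a given box $\Lambda\ni0$ is at most $\sum_{y\notin\Lambda}\sigma(y)$. This is small for large $\Lambda$, uniformly in $N$. So the finite-connection probabilities converge to $G(x)$ along the subsequence defining $\phi$, and the claim follows.

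### Removing the signs

By symmetry, $\sum_{C\nsim s}|\psi(C)|$ has the same value $a$ for all edges $s$, and the same value $a'$ for all vertices $s$. Put $\beta=b+a$. By (5), $b\le\beta\le b+1$. For a finite set $\Gamma$ of cells, define
$$V(C,\Gamma)=|\psi(C)|\cdot\#\{s\in\Gamma:C\nsim s\}-\psi(C)\mathbf 1_{\{C\nsim\Gamma\}}.$$
Then $V\ge0$, and (5) gives
$$\sum_CV(C,\Gamma)\,e^{\alpha\|C\|}\le2|\Gamma|.\tag{7}$$
The exponential in (6) equals
$$e^{-a|\gamma|-2a'}\prod_Ce^{V(C,\Gamma)}=e^{-a|\gamma|-2a'}\sum_{\mathcal X}\prod_{C\in\mathcal X}\big(e^{V(C,\Gamma)}-1\big),$$
where $\mathcal X$ ranges over finite sets of clusters.

A *diagram* from $u$ to $v\ne u$ is a tuple $D=(u,v,\gamma,\mathcal X)$, where $\gamma$ is a polymer linking $u,v$ and $\mathcal X$ is a finite set of clusters. With $\Gamma=\gamma\cup\{u,v\}$, its weight is
$$W(D)=e^{-\beta(|\gamma|-2d)}\,q^{k(\gamma)-1}\prod_{C\in\mathcal X}\big(e^{V(C,\Gamma)}-1\big)\ge0.$$
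This weight is translation invariant. With $c_*=qe^{-2d\beta-2a'}$, formula (6) becomes
$$G(x)=E(x)+c_*\sum_{D\text{ from }0\text{ to }x}W(D).\tag{8}$$

## 4. The renewal equation and the mass gap

A cluster *spoils* $L_j$ if it has an edge in $L_{j-1}\cup L_j\cup L_{j+1}$. Let $D=(u,v,\gamma,\mathcal X)$ be a diagram, and let $A$ be the component of $u$ in $\mathbb Z^d\setminus\gamma$, so that $\partial A\subset\gamma$.

A layer $L_j$ with $h(u)\le j<h(v)$ is *thin* if $|\gamma\cap L_j|=m$ and no cluster of $\mathcal X$ spoils it. By Lemma 1(b), $A$ then meets $H_j\cup H_{j+1}$ in a single edge, whose collar is $\gamma\cap L_j$.

If $L_{j-1}$ and $L_j$ are both thin, the unique vertex of $A\cap H_j$ is a *cut point*. A diagram without cut points is *irreducible*.

Let $z^\uparrow$ be the set of the $d$ edges going up from a vertex $z$, and $z^\downarrow$ the set of those going down. We call $D$:

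- *top-sealed* if $L_{h(v)-1}$ is thin, the edges of $\gamma$ above level $h(v)$ are exactly $v^\uparrow$, and no cluster of $\mathcal X$ has an edge above that level;
- *bottom-sealed* if $L_{h(u)}$ is thin, the edges of $\gamma$ below level $h(u)$ are exactly $u^\downarrow$, and no cluster of $\mathcal X$ has an edge below that level.

We glue a top-sealed $D_1=(u,z,\gamma_1,\mathcal X_1)$ to a bottom-sealed $D_2=(z,v,\gamma_2,\mathcal X_2)$ by removing the two seals:
$$D_1\circ D_2=\big(u,\ v,\ (\gamma_1\setminus z^\uparrow)\cup(\gamma_2\setminus z^\downarrow),\ \mathcal X_1\cup\mathcal X_2\big).$$

**Lemma 3.** *For fixed $u,z,v$, gluing is a bijection from such pairs onto the diagrams from $u$ to $v$ that have $z$ as a cut point, and*
$$W(D_1\circ D_2)=W(D_1)W(D_2).$$
*The thin layers of $D_1\circ D_2$ are those of $D_1$ and those of $D_2$. It is bottom-sealed exactly when $D_1$ is, and top-sealed exactly when $D_2$ is.*

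*Proof.* Put $j=h(z)$. On either side of the claimed bijection we have $h(u)<j<h(v)$, and an object is specified by the following data:

- finite edge sets $F_1$ below level $j$ and $F_2$ above it, such that $F_1\cap L_{j-1}$ and $F_2\cap L_j$ are collars of edges at $z$;
- a finite set $\mathcal X_1$ of clusters lying in layers of index at most $j-3$, and a finite set $\mathcal X_2$ of clusters lying in layers of index at least $j+2$.

Here we use that a cluster occupies consecutive layers. If it spoils neither $L_{j-1}$ nor $L_j$, it is therefore of one of these two kinds.

Put $\gamma=F_1\cup F_2$, $\gamma_1=F_1\cup z^\uparrow$ and $\gamma_2=z^\downarrow\cup F_2$. We check that the remaining conditions on the data, and the weights, agree on the two sides.

*Connectedness.* The set $F_1$ touches $F_2$ and $z^\uparrow$ at $z$. It touches them only through the collar $F_1\cap L_{j-1}$, whose edges touch one another. The same holds for $F_2$ with respect to $F_1$ and $z^\downarrow$. So $\gamma$ is a polymer exactly when both $F_1,F_2$ are, and this holds exactly when both $\gamma_1,\gamma_2$ are.

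*Components.* Consider the half-lattice $\{h\le j\}$ with $F_1$ deleted, and the half-lattice $\{h\ge j\}$ with $F_2$ deleted. By Lemma 1(a), every vertex of $H_j\setminus\{z\}$ lies in an infinite component of each half. Hence the finite components of $\mathbb Z^d\setminus\gamma$ that avoid $z$ are exactly the finite components of the halves that avoid $z$. The component of $z$ is finite exactly when its components in both halves are finite, and it is then their union.

The same reasoning applies when $F_2$ is replaced by $z^\uparrow$, or $F_1$ by $z^\downarrow$. The replaced half then has $\{z\}$ as its only finite component. Therefore $\gamma$ links $z$ to both $u$ and $v$ if and only if $\gamma_1$ links $u,z$ and $\gamma_2$ links $z,v$. In that case
$$k(\gamma_1)+k(\gamma_2)=k(\gamma)+1,\qquad|\gamma_1|+|\gamma_2|=|\gamma|+2d.$$

*Weights.* A cluster $C\in\mathcal X_1$ touches no edge above level $j$, and encloses no vertex with $h\ge j$. So
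$$V(C,\gamma\cup\{u,v\})=V(C,\gamma_1\cup\{u,z\}).$$
The analogous identity holds for $\mathcal X_2$. Hence the weights multiply.

Finally, $\gamma$ agrees with $\gamma_1$ below level $j$ and with $\gamma_2$ above it, and no cluster spoils a layer on the other side of that level. This gives the assertions about thin layers and seals. ∎

Let $I(y)$ be the total weight of the irreducible diagrams from $0$ to $y$, with $I(0)=0$. Let $K_1(y)$, $K_2(y)$ and $K(y)$ be the total weights of those among them that are top-sealed, bottom-sealed, and both, respectively. These last three functions vanish unless $h(y)\ge1$.

By Lemma 3, cutting a diagram at all its cut points decomposes it uniquely into irreducible diagrams that are sealed at the junctions. Conversely, every such sequence glues to a diagram whose cut points are exactly the junctions. Setting $E(0)=G(0)$, we obtain from (8) the exact identity
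$$G=R+\sum_{n\ge0}M*K^{*n},\qquad R=E+c_*I,\qquad M=c_*\,K_1*K_2.\tag{9}$$

Put $T=m\beta$. The diagram $(0,\mathbf e_i,\partial\{0,\mathbf e_i\},\varnothing)$ is irreducible and sealed at both ends. Its polymer has $m+2d$ edges and $k=1$. Thus
$$K(\mathbf e_i)\ge e^{-T}\quad(1\le i\le d),\qquad M\not\equiv0.\tag{10}$$

Write $\widehat f(t)=\sum_yf(y)e^{t\cdot y}$.

**Lemma 4 (mass gap).** *The transforms $\widehat R$, $\widehat M$ and $\widehat K$ are finite on $U=(-1,T+1)^d$.*

*Proof.* By (4) and (6), $E(x)\le4e^{-m(b+6)|x|_1}$. Since $T+1\le m(b+2)$, the transform $\widehat E$ is finite on $U$. As $K,K_1,K_2\le I$, it remains to bound $\widehat I$.

Let $D=(0,y,\gamma,\mathcal X)$ be irreducible, and put $n=|\gamma|$ and $\ell=\sum_{C\in\mathcal X}\|C\|$. Suppose first that $h(y)\ge1$, and consider the layers $L_0,\dots,L_{h(y)-1}$. Each contains at least $m$ edges of $\gamma$, so at most $n-mh(y)$ of them contain more than $m$. At most $3\ell$ of them are spoiled. No two consecutive ones are thin. Hence
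$$\frac{h(y)-1}2\le\big(n-mh(y)\big)+3\ell\le3\big(n+\ell-mh(y)\big).$$
Since $1-2\kappa=6m/(6m+1)$, this gives
$$mh(y)\le(1-2\kappa)(n+\ell)+1,$$
which is also true when $h(y)\le0$. By (1), $m|y|_1\le n$. Averaging these two inequalities yields
$$m\sum_i\max(y_i,0)\le(1-\kappa)(n+\ell)+1.$$
Consequently, for $t\in U$,
$$t\cdot y\le m\beta\sum_i\max(y_i,0)+|y|_1\le(1-\kappa)\beta(n+\ell)+\beta+n.$$
Using $b\le\beta\le b+1$, we get
$$W(D)e^{t\cdot y}\le\mathrm{const}\cdot q^{k(\gamma)}e^{(1-\kappa b)n}\prod_{C\in\mathcal X}\big(e^{V(C,\Gamma)}-1\big)e^{\alpha\|C\|}.$$

Bernoulli's inequality gives $1+\lambda(e^V-1)\le e^{\lambda V}$ for $\lambda\ge1$. So by (7), the sum of the product over all $\mathcal X$ is at most $e^{2(n+2)}$. Given $\gamma$, there are at most $(2n+1)^d$ choices of $y$. By (2) and (3),
$$\widehat I(t)\le\mathrm{const}\sum_{n\ge1}(2n+1)^d\big(c_0e^{3-\kappa b}\big)^n<\infty.\qquad∎$$

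## 5. Proof of the theorem

We now use only (9), (10), Lemma 4, the nonnegativity of $R,M,K$, and the fact that $G$ is summable and invariant under sign changes.

### The norm and the equi-decay surface

The functions $\widehat K$ and $\widehat M$ are holomorphic on $U+i\mathbb R^d$, and $\widehat M>0$ on $U$. For $t\in U$, let $\mu(t)$ and $S(t)$ be the gradient and Hessian of $\widehat K$. By (10),
$$S(t)=\sum_yK(y)e^{t\cdot y}\,yy^{\mathsf T}\ge e^{-T-1}\,\mathrm{Id}.\tag{11}$$

The set $\Omega=\{t\in\mathbb R^d:\widehat G(t)<\infty\}$ is convex, is invariant under sign changes, and contains $0$. By (9),
$$\Omega\cap U=\{t\in U:\widehat K(t)<1\}.$$
In particular $\widehat K(0)<1$, and $0$ is an interior point of $\Omega$. By (10), $T\mathbf e_i\notin\Omega$ for each $i$. Convexity and symmetry then force $\Omega\subset(-T,T)^d$. Hence the images of $U$ under sign changes cover $\overline\Omega$.

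If $t\in U$ and $\widehat K(t)=1$, convexity gives $t\cdot\mu(t)\ge1-\widehat K(0)>0$. So $\partial\Omega\cap U$ is the regular level set $\{\widehat K=1\}$. By (11) and symmetry, all of $\partial\Omega$ is a compact real-analytic convex hypersurface with positive principal curvatures. Its Gauss map is therefore a real-analytic diffeomorphism onto $\mathbb S^{d-1}$. Denote the inverse map by $\theta\mapsto t_\theta$, and define
$$\tau(x)=\max_{t\in\overline\Omega}\,t\cdot x.$$
This is a norm. For $x\ne0$ the unique maximiser is $t_{x/|x|}$. So $\tau$ is real-analytic away from $0$, and $\nabla\tau(x)=t_{x/|x|}$.

It follows that the Hessian of $\tau$ at $x$ is positive semidefinite with kernel exactly $\mathbb Rx$. This line is transverse to the level set of $\tau$, because $x\cdot\nabla\tau(x)=\tau(x)>0$. Hence $\{\tau=1\}$ is real-analytic with positive principal curvatures. It is therefore strictly convex, and by compactness its Gaussian curvature is uniformly positive.

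### The asymptotics

Let $\Theta=\{\theta\in\mathbb S^{d-1}:t_\theta\in U\}$, an open subset of the sphere. If $\theta$ has nonnegative coordinates, then so does $t_\theta$, by symmetry and uniqueness of the maximiser. Thus the images of $\Theta$ under sign changes cover the sphere. On $\Theta$ define the positive real-analytic function
$$\Phi(\theta)=\frac{\widehat M(t)\,|\mu(t)|^{(d-1)/2}}{\sqrt{\det S(t)\;\big(\mu(t)\cdot S(t)^{-1}\mu(t)\big)}}\,,\qquad t=t_\theta.$$
It suffices to prove that
$$(2\pi|x|)^{(d-1)/2}e^{\tau(x)}G(x)\to\Phi(\theta)\qquad\text{whenever }|x|\to\infty\text{ and }x/|x|\to\theta\in\Theta.\tag{12}$$
Indeed, the left side is invariant under sign changes, and every direction is a limit of lattice directions. So (12) shows that the reflected copies of $\Phi$ agree where they overlap. They define a positive real-analytic function on the sphere, and compactness of the sphere makes the convergence uniform.

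To prove (12), put $t=t_{x/|x|}$ and $\mu=\mu(t)$. Then
$$\widehat K(t)=1,\qquad\tau(x)=t\cdot x,\qquad x=r\mu\ \text{ with }\ r=|x|/|\mu|\to\infty.$$
Eventually $t$ stays in a compact subset of $U$, so the positive constants $c,c'$ below do not depend on $x$. For a small fixed $\delta>0$,
$$R(x)e^{t\cdot x}\le\widehat R(t+\delta x/|x|)\,e^{-\delta|x|}\le c'e^{-\delta|x|},$$
so the term $R$ in (9) is negligible. Since $\int_0^\infty e^{-s}s^n\,ds=n!$, the rest of $e^{t\cdot x}G(x)$ equals $\int_0^\infty J(s)\,ds$, where
$$J(s)=e^{t\cdot x}\,e^{-s}\sum_{n\ge0}\frac{s^n}{n!}\,(M*K^{*n})(x).$$
For every small $\eta\in\mathbb R^d$, Fourier inversion gives
$$J(s)=\int_{[-\pi,\pi]^d}\widehat M(t+\zeta)\,\exp\Big(s\big(\widehat K(t+\zeta)-1\big)-r\mu\cdot\zeta\Big)\frac{d\xi}{(2\pi)^d},\qquad\zeta=\eta+i\xi.\tag{13}$$
By $K\ge0$, (10) and Taylor's formula,
$$\operatorname{Re}\widehat K(t+\zeta)\le\widehat K(t+\eta)-e^{-T-1}\sum_l(1-\cos\xi_l)\le1+\mu\cdot\eta+c'|\eta|^2-c|\xi|^2.\tag{14}$$

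*A uniform bound.* Choose $\eta=\operatorname{sgn}(r-s)\,(r+s)^{-1/2}\mu/|\mu|$. Then (13) and (14) give
$$J(s)\le c'(1+s)^{-d/2}\exp\Big(-c\,\frac{|r-s|}{\sqrt{r+s}}\Big).$$
So the range $s\le r/2$ contributes $O(e^{-c\sqrt r})$ to $\int J$. For $s=r+\lambda\sqrt r\ge r/2$, the same bound gives
$$r^{d/2}J(r+\lambda\sqrt r)\le c'\exp\big(-c|\lambda|/\sqrt{2+|\lambda|}\,\big),\tag{15}$$
and the right side is integrable over $\lambda\in\mathbb R$.

*The pointwise limit.* Fix $\lambda$. In (13), take $s=r+\lambda\sqrt r$ and $\eta=0$, and substitute $\xi=\omega/\sqrt r$. The exponent becomes
$$i\lambda\,\mu\cdot\omega-\tfrac12\,\omega\cdot S(t)\omega+o(1).$$
By (14), the integrand is dominated by $c'e^{-c|\omega|^2}$. Evaluating the Gaussian integral gives
$$r^{d/2}J(r+\lambda\sqrt r)\to\frac{\widehat M}{(2\pi)^{d/2}\sqrt{\det S}}\exp\Big(-\frac{\lambda^2}2\,\mu\cdot S^{-1}\mu\Big),$$
where $\widehat M,\mu,S$ on the right are evaluated at $t_\theta$.

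By (15) we may integrate this limit over $\lambda$. Since $ds=\sqrt r\,d\lambda$,
$$(2\pi r)^{(d-1)/2}\int_0^\infty J(s)\,ds\to\frac{\widehat M}{\sqrt{\det S\;(\mu\cdot S^{-1}\mu)}}.$$
As $|x|=r|\mu|$, this is (12), and the theorem is proved. ∎

## References

1. Y. Aoun, K. Khettabi, *Non-perturbative finite connectivities in supercritical Bernoulli percolation on $\mathbb Z^d$ with $d\ge3$*, arXiv:2610.08682.
2. G. A. Braga, A. Procacci, R. Sanchis, *Ornstein–Zernike behavior for the Bernoulli bond percolation on $\mathbb Z^d$ in the supercritical regime*, Commun. Pure Appl. Anal. 3 (2004).
3. M. Campanino, M. Gianfelice, *On the Ornstein–Zernike behaviour for the Bernoulli bond percolation on $\mathbb Z^d$, $d\ge3$, in the supercritical regime*, J. Stat. Phys. 145 (2011); arXiv:1104.1595.
4. M. Campanino, M. Gianfelice, *On the Ornstein–Zernike behaviour for the supercritical random-cluster model on $\mathbb Z^d$, $d\ge3$*, J. Stat. Phys. 159 (2015); arXiv:1503.04239.
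5. M. Campanino, M. Gianfelice, *Some results on the asymptotic behavior of finite connection probabilities in percolation*, Math. Mech. Complex Syst. 4 (2016).
6. M. Campanino, D. Ioffe, O. Louidor, *Finite connections for supercritical Bernoulli bond percolation in 2D*, Markov Process. Related Fields 16 (2010).
7. M. Campanino, D. Ioffe, Y. Velenik, *Ornstein–Zernike theory for finite range Ising models above $T_c$*, Probab. Theory Related Fields 125 (2003).
8. M. Campanino, D. Ioffe, Y. Velenik, *Fluctuation theory of connectivities for subcritical random cluster models*, Ann. Probab. 36 (2008).
9. A. Fribergh, A. Hammond, *Mass gap for finite connections in supercritical percolation*, arXiv:2611.31981.
10. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
11. T. Hara, *Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals*, Ann. Probab. 36 (2008).
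12. D. Ioffe, S. Shlosman, F. L. Toninelli, *Interaction versus entropic repulsion for low temperature Ising polymers*, J. Stat. Phys. 158 (2015); arXiv:1407.3592.
13. R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Comm. Math. Phys. 103 (1986), 491–498.
14. Y. Liu, G. Slade, *Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation*, arXiv:2605.15545.
15. P. Ney, F. Spitzer, *The Martin boundary for random walk*, Trans. Amer. Math. Soc. 121 (1966).
16. S. Ott, Y. Velenik, *Potts models with a defect line*, Comm. Math. Phys. 362 (2018); arXiv:1706.09130.
17. A. Procacci, B. Scoppola, *Convergent expansions for random cluster model with $q>0$ on infinite graphs*, arXiv:math-ph/0501002.
18. Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. 141 (2013).
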